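\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof:} }{\hfill\rule{1.5mm}{1.5mm}\par\medskip}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Online Speed Scaling on Heterogeneous Processors\\ without Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider jobs with release dates and deadlines that arrive online and must be completed, with as little energy as possible, on $m$ speed-scalable processors. Each processor has its own, arbitrary, convex power function. We determine how much extra speed makes up for not knowing the future: a factor $\Theta(\log\log m)$ is necessary and sufficient. The upper bound is attained by a deterministic algorithm that never migrates a job and consumes no more energy than the optimal offline schedule with migration. The lower bound holds even with randomization and migration. On identical processors a constant factor suffices, whatever the power function. For power functions of degree at most $\alpha$ and no extra speed, we obtain the competitive ratio $2^{O(\alpha)}$, which is optimal up to the constant in the exponent; the previous multiprocessor ratios were $\alpha^{\Theta(\alpha)}$. Finally, on every platform, any online algorithm can be made non-migratory at the price of a constant factor in speed.
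\end{abstract}

\section{Introduction}

A processor saves energy by running slowly, and deadlines limit how slowly it may run. Yao et al.\ \cite{YDS} turned this trade-off into a scheduling problem in which speed $s$ requires power $s^\alpha$. Current platforms depart from their model in several ways. They have many cores, the cores are of different kinds, speeds are bounded, and moving a job between cores is expensive. Moreover, the jobs are not known in advance. This paper treats all of these features together.

\medskip\noindent{\bf Single processor case.}
The online algorithms Average Rate (AVR) and Optimal Available (OA) of \cite{YDS} have competitive ratios $\alpha^{\Theta(\alpha)}$. Bansal et al.\ \cite{BKP} achieved the ratio $2(\frac{\alpha}{\alpha-1})^\alpha e^\alpha$, and no deterministic algorithm is better than $e^{\alpha-1}/\alpha$ \cite{BCKP}. In particular, for arbitrary power functions, no bounded ratio is possible unless the online processor is made faster.

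\medskip\noindent{\bf Multiprocessor case.}
For identical processors with migration, Angel et al.\ \cite{ABKL} and Albers et al.\ \cite{AAG} computed optimal offline schedules by maximum flows. The second paper also extended AVR and OA, the latter with ratio $\alpha^\alpha$. Without migration, Albers et al.\ \cite{AMS} treated unit works and agreeable deadlines. For general jobs, Greiner et al.\ \cite{GNS} gave a randomized reduction to one processor that loses the Bell number $B_\alpha$, and Bell and Wong \cite{BW} gave a deterministic ratio that depends on the spread of the works. For identical processors of \emph{fixed} speed, migration can be eliminated with a constant factor more machines or speed offline \cite{KP,MZ}, and with speed $3+2\sqrt2$ online \cite{CLT}.

\medskip\noindent{\bf Heterogeneous processors.}
Albers et al.\ \cite{ABLLS} studied deadlines with processor-dependent power functions and migration, and analyzed a version of AVR. Greedy methods for online load balancing with power costs lead to ratios $O(\alpha)^\alpha$ \cite{GKP12,LLN}. To our knowledge, all published ratios for general jobs on an arbitrary number of processors are $\alpha^{\Omega(\alpha)}$, and none applies to arbitrary power functions. The situation is better for flow time plus energy, where speed $1+\epsilon$ gives a constant ratio for arbitrary heterogeneous power functions \cite{GKP10,IKMP}. It is natural to ask whether constant speed also suffices for deadlines.

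\medskip\noindent{\bf Our contribution and organization of the paper.}
The answer is negative, but only barely. In Section 3, we formulate the problem on any platform in terms of virtual servers whose speeds are the powers of two. We then obtain four results. The benchmark is always the offline optimum \emph{with} migration.
\begin{itemize}
\item In Section 4, we turn any $c$-speed $\rho$-competitive online algorithm into an $O(c)$-speed $\rho$-competitive algorithm without migration. The constant does not depend on the platform.
\item In Section 5, we give a deterministic non-migratory algorithm that is $O(\log\log m)$-speed $1$-competitive for arbitrary convex power functions. On identical processors it needs only constant speed.
\item In Section 6, we give a deterministic non-migratory $2^{O(\alpha)}$-competitive algorithm, without extra speed, for heterogeneous power functions of degree at most $\alpha$.
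\item In Section 7, we show that speed $\Omega(\log\log m)$ is necessary for any constant ratio. This holds already for one processor of bounded speed together with $m-1$ identical processors of power $s^2$. On this platform, every constant speed leaves a ratio $m^{\Omega(1)}$.
\end{itemize}
These bounds are asymptotic. Our absolute constants are large, and for $\alpha$ near $3$ the earlier ratios are smaller than ours.

\section{Preliminaries}

An instance $\J$ is a finite set of jobs. Job $j$ has work $w_j>0$, release date $r_j\ge0$ and deadline $d_j$, and it becomes known at time $r_j$. Let $span_j=[r_j,d_j]$ and $den_j=w_j/(d_j-r_j)$. Processor $i\in\{1,\dots,m\}$ has a convex power function $P_i:[0,\infty)\to[0,\infty]$ with $P_i(0)=0$. Infinite values express a bound on the speed. The \emph{price} $p_i(s)=P_i(s)/s$ is the energy per unit of work, and it is non-decreasing in $s$.

Schedules are preemptive, have piecewise constant speeds, and never run a job on two processors at once. We write $E(\mathcal S)$ for the energy of a schedule $\mathcal S$. Let $\OPT(\J)$ be the infimum of $E(\mathcal S)$ over the feasible schedules with migration; we assume it is finite. In a \emph{$c$-speed} schedule, speed $s$ on processor $i$ costs only $P_i(s/c)$. This is the same as an ordinary schedule for the instance $\J/c$, in which all works are divided by $c$. An algorithm is \emph{$c$-speed $\rho$-competitive} if its $c$-speed schedule meets all deadlines with energy at most $\rho\cdot\OPT(\J)$. Logarithms are to base $2$, $G=\lfloor\log m\rfloor$, and $0\cdot\infty=0$.

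An interval $[a2^n,(a+1)2^n)$ with $a,n\in\mathbb Z$ is \emph{dyadic}. For each job $j$, define a power of two $\ell_j$ and an integer $\kappa_j$, its \emph{class}, by
\[
3\ell_j\le d_j-r_j<6\ell_j,\qquad 2\cdot2^{\kappa_j}\le den_j<4\cdot2^{\kappa_j}.
\]
The \emph{type} of $j$ is $(\kappa_j,\ell_j)$ and its \emph{size} is $u_j=2^{\kappa_j}\ell_j$. Thus $6u_j\le w_j<24u_j$. The \emph{window} $W_j$ is the first dyadic interval of length $\ell_j$ that starts at or after $r_j$, and $W_j^+$ is the next one. Both lie in $span_j$. Our algorithms simulate job $j$ during $W_j$, choose its processor at the end of $W_j$, and execute it during $W_j^+$.

We use two standard properties of Earliest Deadline First (EDF) on one processor \cite{Horn}. For a given speed profile, EDF meets all deadlines whenever some schedule does, even a schedule that shares the processor among several jobs. At constant speed $s$, this is the case if the jobs contained in any interval $I$ have total work at most $s|I|$.

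A vector $(a_j)$ has \emph{load at most $s$} if $\sum_{j:W_j\subseteq W}a_j\le s|W|$ for every dyadic interval $W$. The maximal dyadic subintervals of any interval are disjoint. Hence EDF at speed $s$ then executes, online, $a_j$ units of each job $j$ within $W_j$.

We will need the following \emph{Admission Problem}. We are given a speed $s$, and each job offers an amount $o_j\ge0$. For a set $S$ of jobs, let $f(S)$ be the maximum of $\sum_{j\in S}a_j$ over the vectors on $S$ with $0\le a_j\le o_j$ and load at most $s$. The \emph{greedy rule on $S$} considers the jobs of $S$ in order of release, with ties broken in a fixed way. It gives each job the largest amount $a_j^S\le o_j$ that keeps the load at most $s$.

\begin{lemma}\label{greedy}
We have $\sum_{j\in S}a_j^S=f(S)$. Moreover, $a_j^{S}\ge a_j^{S'}$ whenever $j\in S\subseteq S'$.
\end{lemma}
\begin{proof}
Call a dyadic interval tight if its constraint holds with equality at the end. If $a_j^S<o_j$, then $W_j$ lies in a tight interval. The maximal tight intervals are disjoint. No feasible vector admits more than the greedy rule inside them, and the greedy rule admits all other jobs completely. This proves the first claim.

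Applying the claim to prefixes gives $a_j^S=f(S_{<j}\cup\{j\})-f(S_{<j})$, where $S_{<j}$ consists of the jobs of $S$ before $j$. Consider the network with an arc of capacity $o_j$ from each job $j$ to $W_j$, and an arc of capacity $s|W|$ from each dyadic interval $W$ to its parent. The sink is the parent of an interval containing all windows. Then $f(S)$ is the maximum flow from the set $S$ of sources. This is a submodular function of $S$ \cite{Meg}, which gives the second claim.
\end{proof}

\section{Server Formulation}

A \emph{mode} $(i,k)$, with $k\in\mathbb Z$, stands for processor $i$ running at speed $2^k$. For each $k$, rank the processors by non-decreasing $p_i(2^k)$. For $0\le g\le G$, the \emph{pool} $\nu=(k,g)$ consists of the modes $(i,k)$ whose rank lies in $(2^{g-1},2^g]$. It has $n_g=\lceil2^{g-1}\rceil$ modes. We define its \emph{capacity} as $cap(\nu)=2^{k+g}$, and its \emph{price} $\theta_\nu$ as the value $p_i(2^k)$ of the processor of rank $2^g$.

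The \emph{list of class $\kappa$} consists of the pools with $k\ge\kappa$, ordered by price, then by $k$, then by $g$. For fixed $g$, the price is non-decreasing in $k$. So the list is a union of $G+1$ increasing sequences, and every non-empty part of it has a first element.

Call a pool \emph{$\gamma$-large} if $k+2g\ge\gamma$. For an integer $\gamma\ge\kappa$, take the $\gamma$-large pools from the list of class $\kappa$, in order, until their total capacity is at least $2^\gamma$. Let $N(\kappa,\gamma)$ be this finite set, and let $\pi(\kappa,\gamma)$ be the price of its last pool. Write $T(n)=n(n+1)/2$.

\begin{lemma}\label{pools}
The following properties hold for all $\gamma\ge\kappa$.
\begin{enumerate}
\item $\pi(\kappa,\gamma)$ is the least $\theta$ such that the $\gamma$-large pools with $k\ge\kappa$ and price at most $\theta$ have total capacity at least $2^\gamma$. It is non-decreasing in $\gamma$, and $\pi(\kappa,\kappa)$ is the smallest price in the list of class $\kappa$.
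\item The pools with $k\ge\kappa$ and price below $\pi(\kappa,\gamma)$ have total capacity less than $3\cdot2^\gamma$.
\item If $(k,g)\in N(\kappa,\gamma)$, then at most $T(k-\kappa+2g)$ pools precede it in the list of class $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
The description of $\pi$ in (1) restates its definition. Monotonicity follows because every $(\gamma+1)$-large pool is $\gamma$-large. Every pool with $k\ge\kappa$ is $\kappa$-large and has capacity at least $2^\kappa$, which gives the last statement of (1).

For (2), the $\gamma$-large pools in question have capacity less than $2^\gamma$. The pools that are not $\gamma$-large have total capacity $\sum_g\sum_{k<\gamma-2g}2^{k+g}=\sum_g2^{\gamma-g}<2\cdot2^\gamma$.

For (3), let $(k',g')$ precede $(k,g)$. If it is $\gamma$-large, its capacity is below $2^\gamma$ by the definition of $N(\kappa,\gamma)$. If it is not, then $k'+2g'<\gamma$. In both cases $(k'-\kappa)+g'<\gamma-\kappa\le k-\kappa+2g$. There are $T(n)$ pairs of non-negative integers with sum less than $n$.
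\end{proof}

We now introduce one virtual \emph{server} for each integer $\gamma$. Job $j$ may use the servers $\gamma\ge\kappa_j$, several at a time, and pays $\pi(\kappa_j,\gamma)$ per unit of work on server $\gamma$. A \emph{server schedule with factor $Q$} consists of piecewise constant rates $x_j^\gamma(t)\ge0$ that vanish outside $W_j$ and satisfy
\begin{align}
\sum_jx_j^\gamma(t)&\le Q\,2^\gamma&&\text{for all $\gamma$ and $t$},\\
\sum_{\gamma\le\Gamma}\int x_j^\gamma(t)\,dt&\ge u_j&&\text{for all $j$ and some finite $\Gamma$}.
\end{align}
A job may receive more than $u_j$ units. It \emph{keeps} exactly $u_j$ of them, taken from the servers in increasing order of $\gamma$. The \emph{cost} of the server schedule is the total price of the kept units.

The next lemma shows that real schedules can be expressed on the servers.

\begin{lemma}\label{relax}
Let $\mathcal S$ be a feasible schedule for $\J$ of finite energy. There are rates $y_j^\gamma(t)\ge0$, for $\gamma\ge\kappa_j$, that can be computed online from $\mathcal S$ and vanish when $\mathcal S$ does not run $j$, such that:
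\begin{enumerate}
\item each job $j$ receives exactly $u_j$ units, on finitely many servers;
\item the total price of all these units is at most $E(\mathcal S)$;
\item at every time, the total rate on the servers $\gamma'\le\gamma$ is at most $12\cdot2^\gamma$;
\item if $Y_j^\gamma$ is the amount of $j$ on the servers $\gamma'\le\gamma$, then $(Y_j^\gamma)_j$ has load at most $84\cdot2^\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $2^{\kappa_j}\le den_j/2$, at least $w_j/2\ge3u_j$ units of $j$ are executed at speeds $s\ge2^{\kappa_j}$. Whenever $j$ runs at such a speed, give it the rate $s/3$, until it has received $u_j$ units. Suppose that this happens on processor $i$. Let $k=\lfloor\log s\rfloor\ge\kappa_j$, and let the rank of $i$ for the speed $2^k$ lie in $[2^g,2^{g+1})$. We charge the rate to the pool $\nu=(k,g)$. Then $\theta_\nu\le p_i(s)$, and $\nu$ is charged at most $2^g\cdot2^{k+1}/3\le cap(\nu)$ at any time.

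Fix a time, and let $Z$ be the total rate. Let $\psi(z)$, for $z\in(0,Z]$, be the left-continuous step function that lists the prices of the charged pools in non-increasing order, each over a length equal to its charge. Then $\int_0^Z\psi$ is at most one third of the power of $\mathcal S$.

Now lay the same rates on $(0,Z]$ in non-increasing order of \emph{class}. Let $\kappa$ be the class at position $z$, and define the integer $\eta$ by $6\cdot2^\eta\le z<12\cdot2^\eta$. Send position $z$ to server $\max\{\kappa,\eta\}$. This gives (1) and (3).

If $\eta<\kappa$, position $z$ pays $\pi(\kappa,\kappa)$, which is at most the price of its own pool. Suppose that $\eta\ge\kappa$. All positions in $(0,z]$ are charged to pools with $k\ge\kappa$. By Lemma \ref{pools}(2), less than $3\cdot2^\eta\le z/2$ of this rate is charged to pools of price below $\pi(\kappa,\eta)$. Hence $\pi(\kappa,\eta)\le\psi(z/2)$. The total price per unit of time is therefore at most $\int_0^Z\psi(z)\,dz+\int_0^Z\psi(z/2)\,dz\le3\int_0^Z\psi$, which proves (2).

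Finally, if $W_j\subseteq W=[a,b)$, then $span_j\subseteq[a-|W|,\,b+5|W|]$. This interval has length $7|W|$, so (4) follows from (3).
\end{proof}

\section{Eliminating Migration}

In this section we prove a converse: every server schedule can be turned, online, into a real schedule without migration. We first move the work from servers to pools. We then round each job to one pool and one mode.

\begin{lemma}\label{shares}
Consider a server schedule with factor $Q$ and cost $K$. From its part up to the end of $W_j$, one can compute shares $\varphi_{j\nu}\ge0$ with $\sum_\nu\varphi_{j\nu}=1$, supported on finitely many pools of $\bigcup_\gamma N(\kappa_j,\gamma)$, such that:
\begin{enumerate}
\item $\sum_{j,\nu}u_j\varphi_{j\nu}\theta_\nu\le K$;
\item for every pool $\nu$, the vector $(u_j\varphi_{j\nu})_j$ has load at most $2Q\,cap(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At each time $t$, go through the servers in increasing order, starting from the smallest class present. Place each rate $x_j^\gamma(t)$ on the pools of $N(\kappa_j,\gamma)$, without letting any pool $\nu$ exceed the rate $2Q\,cap(\nu)$. There is always room: the servers up to $\gamma$ have total rate at most $2Q2^\gamma$, and $N(\kappa_j,\gamma)$ has capacity at least $2^\gamma$.

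Let $u_j\varphi_{j\nu}$ be the amount of the kept work of $j$ that was placed on $\nu$. Property (1) holds because the pools of $N(\kappa_j,\gamma)$ have price at most $\pi(\kappa_j,\gamma)$. Property (2) holds because all the work of $j$ is placed during $W_j$.
\end{proof}

The rounding step is a one-sided variant of the chairman assignment problem \cite{Tij}. Its error on a pool depends only on the position of that pool, and it never increases the cost.

\begin{lemma}\label{round}
Let pools $1,2,\dots$ have non-decreasing prices. Jobs arrive one at a time, each with shares $\varphi_{j\nu}$ that sum to $1$ and are supported on finitely many pools of finite price. One can assign each job to a pool $\nu(j)$ on arrival so that:
\begin{enumerate}
\item from any block of consecutive jobs, pool $\nu$ gets at most $\nu+\sum_{j\in\text{block}}\varphi_{j\nu}$ jobs;
\item $\sum_j\theta_{\nu(j)}\le\sum_{j,\nu}\varphi_{j\nu}\theta_\nu$;
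\item a pool gets a job only if it has already had a positive share.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep a balance $\beta_\nu$ for each pool, initially $0$, and write $\sigma_\nu=\sum_{\mu\ge\nu}\beta_\mu$. When $j$ arrives, add $\varphi_{j\nu}$ to every $\beta_\nu$. Assign $j$ to the first pool $\nu$ with $\sigma_{\nu+1}<1$, and subtract $1$ from $\beta_\nu$.

We claim that, between arrivals, $\sigma_1=0$, all $\sigma_\nu\ge0$, and all $\beta_\nu>-1$. Indeed, after the shares are added we have $\sigma_1=1$. So the chosen pool satisfies $\sigma_1,\dots,\sigma_\nu\ge1$ and $\beta_\nu=\sigma_\nu-\sigma_{\nu+1}>0$. The subtraction therefore preserves the claim. The inequality $\beta_\nu>0$ also proves (3).

Between arrivals, we get $-1<\beta_\nu\le\sigma_\nu=-\sum_{\mu<\nu}\beta_\mu\le\nu-1$. The number of jobs that $\nu$ gets from a block equals its total share plus the decrease of $\beta_\nu$. This proves (1). In (2), the right side minus the left side is $\sum_\nu\beta_\nu\theta_\nu=\sum_{\nu\ge2}\sigma_\nu(\theta_\nu-\theta_{\nu-1})\ge0$.
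\end{proof}

\begin{theorem}\label{convert}
Let $c(Q)=96(4Q+38)$. A server schedule with factor $Q$ and finite cost $K$ can be converted online into a non-migratory $c(Q)$-speed schedule of energy at most $K$ that executes each job $j$ within $W_j^+$. Offline, the same holds with $W_j$ in place of $W_j^+$.
\end{theorem}
\begin{proof}
\textbf{Assignment.} At the end of $W_j$, compute the shares of Lemma \ref{shares}. Run a separate copy of Lemma \ref{round} for each type $(\kappa,\ell)$, with the pools numbered as in the list of class $\kappa$. The jobs of one type that go to the same pool are assigned to its modes in round-robin order. Let $(i(j),k(j))$ be the mode of $j$. Jobs of one type have the same size, so
\begin{equation}\label{costbound}
\sum_ju_j\,p_{i(j)}(2^{k(j)})\le\sum_ju_j\theta_{\nu(j)}\le K.
\end{equation}

\textbf{Load of a mode.} Fix a mode in the pool $\nu=(k,g)$ and a dyadic interval $W$. The jobs of type $(\kappa,\ell)$ with $W_j\subseteq W$ form a block. Only the types with $\kappa\le k$ and $\ell\le|W|$ can contribute. By Lemmas \ref{pools}(3) and \ref{round}, the mode gets at most
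\[
1+\frac1{n_g}\Big(1+T(k-\kappa+2g)+\sum_{j\in\text{block}}\varphi_{j\nu}\Big)
\]
jobs of this block. Multiply by the size $2^\kappa\ell$ and sum over the types. By Lemma \ref{shares}(2), the shares contribute at most $2Q2^{k+g}|W|/n_g\le4Q2^k|W|$. For the other terms, the lengths $\ell\le|W|$ sum to $2|W|$, and
\[
\sum_{n\ge0}2^{-n}\big(1+T(n+2g)\big)=4g^2+6g+6\le17n_g .
\]
These terms thus contribute at most $2\cdot2^k|W|(2+17)$. So the sizes of the jobs assigned to the mode have load at most $(4Q+38)2^k$.

\textbf{Feasibility.} If $W_j^+\subseteq W$, then $W_j$ lies in $W$ or in the preceding dyadic interval of the same length. Passing from the windows $W_j$ to the windows $W_j^+$ therefore at most doubles the load. Passing from $u_j$ to $w_j$ multiplies it by at most $24$. Put $q=48(4Q+38)$. It follows that EDF at speed $q2^k$ completes each job of the mode $(i,k)$ within $W_j^+$. Offline, it can complete each job within $W_j$ instead.

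Simulate this EDF schedule for each mode. Let the speed of processor $i$ be the sum of the speeds $q2^k$ of its busy modes. Sharing the processor among the modes would meet all deadlines. Hence EDF, applied to all the jobs of processor $i$ with this speed profile, meets them too.

\textbf{Energy.} Let $(i,k)$ be the fastest busy mode of processor $i$ at some time. The speed of $i$ is below $2q2^k=c(Q)2^k$, so its power is at most $P_i(2^k)=2^kp_i(2^k)$. Job $j$ keeps its mode busy for $w_j/(q2^{k(j)})$ time units. The energy is thus at most $\sum_jw_jp_{i(j)}(2^{k(j)})/q$. By (\ref{costbound}), this is at most $24K/q\le K$.
\end{proof}

Together with Lemma \ref{relax}, this bounds the value of migration on every platform.

\begin{theorem}\label{blackbox}
On any platform, a $c$-speed $\rho$-competitive online algorithm $\mathcal A$ with migration yields an $O(c)$-speed $\rho$-competitive online algorithm without migration.
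\end{theorem}
\begin{proof}
Let $c_0=c(84)$, and let $\J^-$ be obtained from $\J$ by replacing each $span_j$ with $W_j$. Take any schedule $\mathcal S$ for $\J$ of finite energy. By Lemma \ref{relax}(4), EDF on each server executes the amounts of that lemma within the windows. This is a server schedule with factor $84$ and cost at most $E(\mathcal S)$. The offline part of Theorem \ref{convert} now gives $\OPT(\J^-/c_0)\le\OPT(\J)$.

Simulate $\mathcal A$ on $\J^-/c_0$. We obtain, online, an ordinary schedule for $\J'=\J/(cc_0)$ that runs each job only within $W_j$ and has energy at most $\rho\cdot\OPT(\J)$. The instances $\J$ and $\J'$ have the same windows. So Lemma \ref{relax}, applied to $\J'$, turns this schedule online into a server schedule with factor $12$. Theorem \ref{convert} gives a non-migratory $c(12)$-speed schedule for $\J'$ with no more energy. This is a $(c\cdot c_0\cdot c(12))$-speed schedule for $\J$.
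\end{proof}

\section{An Online Algorithm for Arbitrary Power Functions}

It remains to construct a cheap server schedule online. Every server works on every job that may use it, independently of the other servers. A unit of work that server $\gamma$ fails to execute must move to a higher server, where its price may be larger. Each server therefore faces a weighted version of the Admission Problem, in which the weights are the price increments.

\subsection{Properties of the Admission Problem}

Suppose that each job $j$ offers $u_j$ and has a \emph{level} $h_j\in\{1,\dots,L\}$, where level $1$ is the most important. Let $S_h$ be the set of jobs of level at most $h$. The next lemma matches the optimal throughput on all the sets $S_h$ at once.

\begin{lemma}\label{tree}
Let $D=\lceil\log(L+1)\rceil$, and let $f$ be defined for the speed $s$. There is an online schedule of total rate at most $Ds$ that executes an amount $e_j\le u_j$ of each job within $W_j$ and satisfies $\sum_{j\in S_h}e_j\ge f(S_h)$ for every $h$.
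\end{lemma}
\begin{proof}
Run the greedy rule on each $S_h$. Write $a_j^h$ for the amount that it gives to $j$, for $h\ge h_j$, and put $a_j^{L+1}=0$. By Lemma \ref{greedy}, $a_j^h$ is non-increasing in $h$. On the release of $j$, cut from it a \emph{piece} of size $a_j^h-a_j^{h+1}$ for each $h\in\{h_j,\dots,L\}$. Label this piece with the interval of levels $[h_j,h]$. The pieces of $j$ whose label contains $h$ have total size $a_j^h$. Hence the pieces of all jobs whose label contains $h$ have load at most $s$ and total size $f(S_h)$.

Arrange the levels in a binary search tree with $D$ layers. Every label has a unique node $v$ closest to the root, and the label lies in the subtree of $v$. Put the piece in the \emph{queue} of $v$. All labels in this queue contain $v$. So a simulated EDF schedule of speed $s$ completes the queue within the windows.

We use one machine of speed $s$ for each layer. At each time, it finds the smallest node of its layer whose simulated schedule is busy, and it executes the same piece as that schedule. Each piece is in only one queue, so $e_j\le u_j$.

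Fix $h$. A piece whose label contains $h$ is in the queue of an ancestor $v$ of $h$, possibly $h$ itself. Each layer has at most one such $v$. Suppose that the simulated schedule of $v$ is running such a piece. Then the machine of that layer executes either this piece or a piece from the queue of a node $v'<v$ of the same layer. In the second case the label lies in the subtree of $v'$, so all its levels are smaller than $h$. In both cases the machine works on a job of $S_h$. Summing over time and over the layers, the work done on $S_h$ is at least $f(S_h)$.
\end{proof}

For $\kappa\le\gamma$, define the weight $\Delta(\kappa,\gamma)=\pi(\kappa,\gamma+1)-\pi(\kappa,\gamma)$, which is taken to be $0$ if both prices are infinite. From now on, $L$ is the maximum over $\gamma$ of the number of distinct values $\Delta(\kappa,\gamma)$ with $\kappa\le\gamma$. It depends only on the platform.

\begin{lemma}\label{levels}
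On every platform $L\le2G+1$. On identical processors $L\le4$.
\end{lemma}
\begin{proof}
Every $\gamma$-large pool has $k\ge\gamma-2G$. So neither $N(\kappa,\gamma)$ nor $N(\kappa,\gamma+1)$ depends on $\kappa$ when $\kappa\le\gamma-2G$. This proves the first bound.

On identical processors with price function $p$, the lists are in lexicographic order. We have $\pi(\kappa,\gamma)=p(2^{k(\kappa,\gamma)})$, where $k(\kappa,\gamma)$ is the first coordinate of the last pool of $N(\kappa,\gamma)$. The pool $(\max\{\kappa,\gamma-G\},G)$ is $\gamma$-large and has capacity at least $2^\gamma$. All the pools with $k\le\gamma-G-2$ together have capacity less than $2^\gamma$. Hence
\[
\max\{\kappa,\gamma-G-1\}\le k(\kappa,\gamma)\le\max\{\kappa,\gamma-G\}.
\]
If $\kappa>\gamma-G$, then $k(\kappa,\gamma)=k(\kappa,\gamma+1)=\kappa$ and the weight is $0$. Otherwise $k(\kappa,\gamma)\in\{\gamma-G-1,\gamma-G\}$ and $k(\kappa,\gamma+1)\in\{\gamma-G,\gamma-G+1\}$. This leaves four possible weights, one of which is $0$.
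\end{proof}

\subsection{The TREE Algorithm}

The algorithm combines Lemma \ref{tree} on each server with the conversion of Section 4.

\begin{algorithm}[h!]
\caption{TREE}
\begin{algorithmic}[1]
\FOR{each server $\gamma$}
\STATE Let $\omega_1>\omega_2>\cdots$ be the distinct values $\Delta(\kappa,\gamma)$, $\kappa\le\gamma$.
\STATE Give each job $j$ with $\kappa_j\le\gamma$ the level $h$ for which $\omega_h=\Delta(\kappa_j,\gamma)$.
\STATE Simulate the schedule of Lemma \ref{tree} on these jobs, with $s=84\cdot2^\gamma$.
\ENDFOR
\STATE At the end of $W_j$, keep the $u_j$ units of $j$ that were executed on the lowest servers.
\STATE Assign $j$ to a processor and execute it within $W_j^+$, as in Theorem \ref{convert}.
\end{algorithmic}
\end{algorithm}

If $\gamma$ is large enough, the vector $(u_j)$ has load at most $84\cdot2^\gamma$, and server $\gamma$ executes every job completely. So TREE defines a server schedule with factor $84\lceil\log(L+1)\rceil$. Only finitely many servers have to be simulated in order to assign a given job.

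\begin{theorem}\label{main}
TREE is a deterministic non-migratory $O(\log(L+1))$-speed $1$-competitive algorithm. It therefore needs speed $O(\log\log m)$ for arbitrary convex power functions and $m\ge4$, and speed $O(1)$ on identical processors.
\end{theorem}
\begin{proof}
Take any feasible schedule $\mathcal S$ of finite energy, and let $Y_j^\gamma$ be as in Lemma \ref{relax}. Writing each price as a sum of increments, Lemma \ref{relax}(2) becomes
\begin{equation}\label{off}
\sum_ju_j\pi(\kappa_j,\kappa_j)+\sum_\gamma\sum_{j:\kappa_j\le\gamma}\Delta(\kappa_j,\gamma)\,(u_j-Y_j^\gamma)\le E(\mathcal S).
\end{equation}
Let $e_j^\gamma$ be the amount of $j$ executed by server $\gamma$ in TREE. Job $j$ keeps at most $u_j-e_j^\gamma$ units on the servers above $\gamma$. So the cost $K$ of the server schedule is at most the left side of (\ref{off}) with $e_j^\gamma$ in place of $Y_j^\gamma$.

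Fix $\gamma$. By Lemma \ref{relax}(4), the amounts $Y_j^\gamma$ are feasible for the Admission Problem of this server. Lemma \ref{tree} then gives, for each level $h$,
\[
\sum_{j\in S_h}(u_j-e_j^\gamma)\le\sum_{j\in S_h}u_j-f(S_h)\le\sum_{j\in S_h}(u_j-Y_j^\gamma).
\]
Multiply by $\omega_h-\omega_{h+1}\ge0$, where the value after the last weight is $0$, and sum over $h$. We obtain
\[
\sum_{j:\kappa_j\le\gamma}\Delta(\kappa_j,\gamma)(u_j-e_j^\gamma)\le\sum_{j:\kappa_j\le\gamma}\Delta(\kappa_j,\gamma)(u_j-Y_j^\gamma).
\]
Summing over $\gamma$ gives $K\le E(\mathcal S)$, and hence $K\le\OPT(\J)$. Theorem \ref{convert} and Lemma \ref{levels} complete the proof.
\end{proof}

\noindent{\bf Relation of TREE to earlier techniques.}
Grouping machines by geometrically growing capacity is familiar from online load balancing on related and hierarchical machines \cite{AAFPW,BFN}. Postponing the choice of a machine is used in \cite{CLT,ABFGK}, and round-robin assignment within classes of jobs is used in \cite{AMS}. The problem solved by one server is the metered model of Chrobak et al.\ \cite{CENSSTV}, in which partly executed jobs earn partial credit. Lemma \ref{relax} and Theorem \ref{convert} show that this single-machine problem is all that has to be solved on a heterogeneous platform.

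\section{Power Functions of Bounded Degree}

We say that the platform has \emph{degree at most $\alpha$}, with $\alpha>1$, if for all $i$ and $s>0$ we have $0<P_i(s)<\infty$ and $P_i(2s)\le2^\alpha P_i(s)$, and if $p_i(s)\to\infty$ as $s\to\infty$. This covers $P_i(s)=a_is^{\alpha_i}$ with arbitrary $a_i>0$ and $1<\alpha_i\le\alpha$. Put $b=2^\alpha$.

The pools $(k+1,g)$ with $(k,g)\in N(\kappa,\gamma)$ are $(\gamma+1)$-large and have total capacity at least $2^{\gamma+1}$. The price of $(k+1,g)$ is at most $b/2$ times the price of $(k,g)$. By Lemma \ref{pools}(1),
\begin{equation}\label{doubling}
\pi(\kappa,\gamma+1)\le\tfrac b2\,\pi(\kappa,\gamma).
\end{equation}
Moreover, $\pi(\kappa,\gamma)\ge\min_ip_i(2^{\gamma-2G})$, which tends to infinity with $\gamma$.

Let $h_j$ now be the least integer with $b^{h_j}\ge\pi(\kappa_j,\kappa_j)$. For $h\ge h_j$, let $\gamma_j(h)$ be the largest $\gamma$ with $\pi(\kappa_j,\gamma)\le b^h$. The algorithm keeps a queue for each pair $(\gamma,h)$. When several queues compete for a server, the cheaper ones are moved to higher servers. Inequality (\ref{doubling}) makes this affordable.

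\begin{algorithm}[h!]
\caption{LIFT}
\begin{algorithmic}[1]
\STATE On the release of $j$, for $h=h_j,h_j+1,\dots$, offer what remains of $u_j$ to the queue $(\gamma_j(h),h)$. Queue $(\gamma,h)$ admits work by the greedy rule with $s=84\cdot2^\gamma$.
\STATE Simulate EDF at speed $84\cdot2^\gamma$ on each queue $(\gamma,h)$, within the windows $W_j$.
\STATE At each time and for each $\gamma$, number the busy queues $(\gamma,h)$ as $n=0,1,\dots$ by decreasing $h$. Execute the work of queue number $n$ on server $\gamma+n$.
\STATE Convert this server schedule as in Theorem \ref{convert}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
On every platform of degree at most $\alpha$, LIFT is a deterministic non-migratory algorithm with competitive ratio at most $6\cdot2^{18\alpha}$, without extra speed.
\end{theorem}
\begin{proof}
Take any feasible schedule $\mathcal S$, and apply Lemma \ref{relax}. Let $Z_h$ be the amount of work that pays a price above $b^h$ in that lemma.

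Consider the queue $(\gamma,h)$, and let $o_j\le u_j$ be the amounts offered to it. The vector $(\min\{o_j,Y_j^\gamma\})_j$ is feasible for this queue. By Lemma \ref{greedy}, the queue rejects at most $\sum_j(u_j-Y_j^\gamma)$, where the sum is over the jobs with $h_j\le h$ and $\gamma_j(h)=\gamma$. For these jobs, all servers above $\gamma$ have price above $b^h$. So the queues with second coordinate $h$ together reject at most $Z_h$. Since $Z_h=0$ for large $h$, step 1 terminates.

Charge $b^h$ for each unit admitted by a queue $(\gamma,h)$. The total charge $\Lambda$ satisfies
\[
\Lambda\le\sum_ju_jb^{h_j}+\sum_hb^{h+1}Z_h\le b\,E(\mathcal S)+2b\,E(\mathcal S).
\]
The second inequality uses Lemma \ref{relax}(2), together with $b^{h_j}<b\,\pi(\kappa_j,\kappa_j)$ and $\sum_{h:b^h<\theta}b^{h+1}\le2b\theta$.

In step 3, server $\gamma'$ receives at most one queue $(\gamma,h)$ for each $\gamma\le\gamma'$. The factor of the server schedule is thus at most $168$. Fix a time and $\gamma$, and let $(\gamma,H)$ be the busy queue with number $0$. Queue number $n$ has $h\le H-n$. By (\ref{doubling}), its work pays at most $(b/2)^nb^{H-n}=2^{-n}b^H$ per unit on server $\gamma+n$. All these queues run at the same rate, so together they pay at most twice the charge of queue number $0$. The server schedule therefore costs at most $2\Lambda\le6b\,E(\mathcal S)$.

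Theorem \ref{convert} gives a $c(168)$-speed schedule of energy at most $6b\,E(\mathcal S)$, and $c(168)<2^{17}$. Running the same schedule without extra speed multiplies its energy by at most $2^{17\alpha}$.
\end{proof}

By the lower bound $e^{\alpha-1}/\alpha$ of \cite{BCKP}, the best deterministic ratio over all platforms of degree at most $\alpha$ is thus $2^{\Theta(\alpha)}$, with or without migration.

\section{A Lower Bound}

Chrobak et al.\ \cite{CENSSTV} showed that no constant speed gives a $1$-competitive algorithm in the metered model, with a bound that is doubly logarithmic in the range of the weights. The construction below adapts this obstacle to energy and to arbitrary competitive ratios. The density of a job plays the role of its weight.

Processor $1$ has power $0$ at speeds up to $1$ and cannot run faster. The other $m-1$ processors have power $s^\alpha$.

\begin{theorem}
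Let $\alpha>1$, $c\ge1$ and $N=\lceil4c\rceil$. Let $B\ge2$ be an integer with $B^{2^N}\le m$. On this platform, every $c$-speed online algorithm, even with randomization and migration, has competitive ratio at least
\[
\frac{B^{\alpha-1}}{N2^N(2c)^\alpha}.
\]
\end{theorem}
\begin{proof}
Let $I_1,\dots,I_M$, with $M=2^N-1$, be the dyadic subintervals of $[0,1)$ of length at least $2^{1-N}$. Number them by right endpoint, with shorter intervals first in case of a tie. Their lengths sum to $N$. The \emph{bundle} $v$ consists of $q_v=B^{M-v}$ jobs, each with span $I_v$ and density $\delta_v=1/(2q_v)$. Its total work is $|I_v|/2$. There are fewer than $B^M\le m-1$ jobs in all.

Run the algorithm on all the bundles. The total work is $N/2$, and processor $1$ executes at most $c\le N/4$ of it. So there is a bundle $v$ of which the other processors execute an amount $U$ with $\mathbb E[U]\ge|I_v|/4$. The jobs of this bundle use at most $q_v|I_v|$ units of processor time. By convexity, the expected energy spent on them is at least
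\[
q_v|I_v|\left(\frac{\mathbb E[U]}{c\,q_v|I_v|}\right)^{\alpha}\ge\frac{|I_v|\,\delta_v^{\alpha-1}}{2(2c)^\alpha}\ge\frac{\delta_v^{\alpha-1}}{2^N(2c)^\alpha}.
\]

Let $\J$ consist of the bundles released before the end of $I_v$. Up to that time, the algorithm behaves on $\J$ as it did on the full instance, so it spends at least the energy above. The bundles of $\J$ are those with index less than $v$ and those whose interval contains $I_v$.

The intervals containing $I_v$ form a chain, and their lengths are distinct powers of two. Hence the work of their bundles inside any interval of the chain is at most the length of that interval. Offline, processor $1$ completes all these bundles at no cost. Every other job belongs to a bundle $v'<v$. We give it a processor of its own and run it at speed $\delta_{v'}\le\delta_v/B$. Therefore
\[
\OPT(\J)\le\sum_{v'<v}\frac{|I_{v'}|}2\,\delta_{v'}^{\alpha-1}\le\frac N2\left(\frac{\delta_v}B\right)^{\alpha-1}.
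\]
Comparing the two bounds proves the theorem.
\end{proof}

Take $\alpha=2$ and $B=\lfloor m^{2^{-N}}\rfloor$. For constant $c$, the ratio is $m^{\Omega(1)}$. For $c\le\frac15\log\log m$, we have $2^N\le2(\log m)^{4/5}$, and the ratio is $2^{\Omega((\log m)^{1/5})}$. In this range $B>2c$ for large $m$, so letting $\alpha$ grow makes the ratio unbounded even for fixed $m$. The speed in Theorem \ref{main} is therefore optimal up to a constant factor.

\section{Conclusion}

We showed that speed $\Theta(\log\log m)$ is necessary and sufficient for an online algorithm to match the optimal energy on heterogeneous processors with arbitrary convex power functions. Constant speed suffices on identical processors, and the optimal ratio for degree $\alpha$ is $2^{\Theta(\alpha)}$. None of these bounds requires migration. The constants remain open, in particular the best base of the exponential when migration is forbidden. It would also be interesting to know whether speed $1+\epsilon$ suffices when each span may be stretched by a factor that depends only on $\epsilon$ and $\log\log m$.

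\end{document}
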